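\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{Example}{Example}

\newcommand\dfn{\bfseries}
\newcommand\kk{{\mathbb F}}
\newcommand\Aff{{\mathbb A}}
\DeclareMathOperator{\init}{init}

\begin{document}
\pagestyle{plain}

\title{A short proof that Schubert patches degenerate to subword complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Knutson showed that every Kazhdan-Lusztig variety in a flag manifold
  degenerates, flatly and torus-equivariantly, to the Stanley-Reisner
  scheme of a subword complex. We prove this from the Bruhat
  decomposition and textbook commutative algebra, in any characteristic.

  Where its first Bott-Samelson coordinate is nonzero, a Kazhdan-Lusztig
  variety is swept out from a smaller one by a root subgroup. Its
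  functions are therefore Laurent polynomials in that coordinate, and
  their leading coefficients give both its normality and its
  lexicographic initial ideal. No branchvarieties, Frobenius splittings,
  cohomology vanishing or Hilbert series comparisons are needed.
\end{abstract}

\maketitle

{\small \tableofcontents}

Let $G$ be a connected reductive group over an algebraically closed field
$\kk$, with maximal torus $T$, opposite Borel subgroups $B_\pm = TN_\pm$
and Weyl group $W$. Write
$$ X_w^\circ := B_- w B_+/B_+, \qquad X_w := \overline{X_w^\circ}, \qquad
   X^v_\circ := B_+ v B_+/B_+ $$
for the Schubert cells, Schubert varieties and opposite Schubert cells in
$G/B_+$. Our subject is the {\dfn Kazhdan-Lusztig variety}
$X^v_{w\circ} := X_w \cap X^v_\circ$. Up to a factor of affine space, it
is the {\dfn Schubert patch} $X_w|_v := X_w \cap (vN_-B_+/B_+)$.

We will reprove \cite[theorem 4]{patches}, which degenerates
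$X^v_{w\circ}$ to the Stanley-Reisner scheme of a subword complex.
Theorem \ref{thm:algebra} computes the leading coefficients, in one
variable, of the equations of a variety of a certain shape. Theorem
\ref{thm:geometry} shows that a Kazhdan-Lusztig variety either has that
shape or is a product with a line. Theorem \ref{thm:subword} is the
matching recursion for subword complexes, and theorem \ref{thm:main} puts
the three together.

So as not to keep track of whether $w\leq v$, we count the empty set as an
irreducible normal variety, birational only to itself.

\section{Algebra: leading coefficients and normality}

Let $H$ be an affine space with coordinate ring $R$, so that
$\Aff^1\times H$ has coordinate ring $R[z]$. We write $I_Y$ for the ideal
of all functions vanishing on $Y$. An ideal $I\subseteq R[z]$ has
{\dfn ideals of leading coefficients}
$$ L_d(I) := \{ f_d \ :\ z^d f_d + \cdots + z f_1 + f_0 \in I,\ f_i\in R \}
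   \subseteq R, \qquad d\geq 0. $$
Suppose that the additive group acts algebraically on $H$, by
$(t,y)\mapsto t\cdot y$. Thus $0\cdot y = y$.

\begin{Theorem}\label{thm:algebra}
  Let $\Lambda,\Pi\subseteq H$ and $X\subseteq \Aff^1\times H$ be
  irreducible closed subvarieties such that
  \begin{enumerate}
  \item[(a)] $X\cap\{z\neq 0\} = \{(z,\ z^{-1}\cdot y) : z\neq 0,\ y\in\Lambda\}$
    as sets, and
  \item[(b)] the projection to $H$ restricts to a birational morphism $X\to\Pi$.
  \end{enumerate}
  If $\Lambda$ and $\Pi$ are normal, then $X$ is normal, and
  $$ L_0(I_X) = I_\Pi, \qquad L_d(I_X) = I_\Lambda \quad\text{for all } d\geq 1. $$
\end{Theorem}

The proof uses the fact that a normal domain is the intersection of the
valuation rings of its fraction field that contain it
\cite[corollary 5.22]{AM}.

\begin{proof}
  By (b), $L_0(I_X) = I_X\cap R = I_\Pi$. If $\Lambda$ is empty, then
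  $X\subseteq\{0\}\times H$ by (a), so $X = \{0\}\times\Pi$ and the
  theorem holds. Assume now that $\Lambda$ is nonempty, so that
  $X\cap\{z\neq0\}$ is dense in $X$.

  Pull functions back along the parametrization in (a):
  $$ \phi: R[z^{\pm1}] \to \kk[\Lambda][z^{\pm1}], \qquad
     \phi(p)(z,y) := p(z,\ z^{-1}\cdot y). $$
  The {\dfn degree} of a Laurent polynomial will mean the largest
  exponent of $z$ in it, with $\deg 0 = -\infty$. For $f\in R$, the
  function $f(t\cdot y)$ is a polynomial in $t$ with constant term
  $f(y)$. Hence
  \begin{equation}\label{eq:lead}
    \phi(z^d f) = z^d\, f|_\Lambda + (\text{terms of degree} < d).
  \end{equation}

  Put $A := \phi(R)$. By (a) and density, the kernel of $\phi$ on $R[z]$
  is $I_X$. So $A[z] \cong \kk[X]$ and $A\cong\kk[\Pi]$, and by (b) these
  two rings have the same fraction field $K$. The map
  $(t,y)\mapsto (t,\,t\cdot y)$ is an automorphism of $\Aff^1\times H$,
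  so its restriction to $\Aff^1\times\Lambda$ is a closed embedding, and
  the pullback $R[t]\to\kk[\Lambda][t]$ is onto. With $t=z^{-1}$, this
  says
  \begin{equation}\label{eq:infinity}
    A[z^{-1}] = \kk[\Lambda][z^{-1}].
  \end{equation}
  In particular the normal ring $\kk[\Lambda][z^{\pm1}] = A[z^{\pm1}]$
  has fraction field $K$. It therefore contains the integral closure $C$
  of $A[z]$ in $K$, and each element of $C$ has a degree.

  \medskip\noindent
  {\em Claim: if $h\in C$ has degree $\leq 0$, then $h\in A$.}
  Let $V$ be a valuation ring of $K$ containing $A$. It contains $z$ or
  $z^{-1}$. If $z\in V$, then $h\in V$ because $h$ is integral over
  $A[z]$. If $z^{-1}\in V$, then $h\in V$ by \eqref{eq:infinity}. So $h$
  lies in every such $V$, and since $A$ is normal, $h\in A$.

  \medskip\noindent
  {\em Normality.}
  Let $h\in C$ have degree $d>0$, and extend its leading coefficient from
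  $\Lambda$ to some $f\in R$. By \eqref{eq:lead}, subtracting
  $\phi(z^df)\in A[z]$ from $h$ lowers its degree. After finitely many
  such steps the claim applies, so $h\in A[z]$. Thus $C = A[z]$.

  \medskip\noindent
  {\em Leading coefficients.}
  Let $d\geq1$. If $z^df_d+\cdots+f_0\in I_X$, apply $\phi$ and take the
  coefficient of $z^d$. By \eqref{eq:lead} this gives $f_d|_\Lambda=0$.
  Conversely, let $f\in I_\Lambda$. Then $\phi(zf)\in C$ has degree
  $\leq0$ by \eqref{eq:lead}, so by the claim it equals $\phi(g)$ for some
  $g\in R$. Hence $z^{d-1}(zf-g)\in I_X$, and $f\in L_d(I_X)$.
\end{proof}

In the language of \cite{KMY}, the theorem gives $X$ a geometric vertex
decomposition. Its statement is a special case of Knutson's Geometric
Vertex Decomposition Lemma and the normality criterion accompanying it
\cite[section 1.2]{reduced}, which are proved using limit branchvarieties.
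Those results assume no group action. Hypothesis (a), by way of
\eqref{eq:lead} and \eqref{eq:infinity}, is what allows the direct proof
above.

\section{Geometry: Kazhdan-Lusztig varieties}

For a simple root $\alpha$, with reflection $r_\alpha$ and homomorphism
$\iota_\alpha: SL_2\to G$, put
$$ x_\alpha(t) := \iota_\alpha\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
   x_{-\alpha}(t) := \iota_\alpha\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad
   g_\alpha(z) := \iota_\alpha\begin{pmatrix}z&-1\\1&0\end{pmatrix}. $$
Then $\dot r_\alpha := g_\alpha(0)$ represents $r_\alpha$, and
$g_\alpha(z) = x_\alpha(z)\dot r_\alpha$,
$g_\alpha(z)^{-1} = x_{-\alpha}(z)\dot r_\alpha^{-1}$.

We need three standard facts about the Bruhat decomposition
(see \cite[chapter 8]{Springer}).
\begin{enumerate}
\item[(B1)] Let $U_v := N_-\cap vN_-v^{-1}$. The action map
  $U_v\times X^v_\circ\to G/B_+$ is an isomorphism onto the open set
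  $vN_-B_+/B_+$.
\item[(B2)] If $r_\alpha u>u$, then both of these maps are isomorphisms:
  \begin{align*}
    \Aff^1\times X^u_\circ &\to X^{r_\alpha u}_\circ, &
      (z,y)&\mapsto g_\alpha(z)\,y, \\
    \Aff^1\times X_{r_\alpha u}^\circ &\to X_u^\circ, &
      (z,x)&\mapsto g_\alpha(z)^{-1}x.
  \end{align*}
\item[(B3)] If $r_\alpha u>u$, then $X_u$ contains $X_{r_\alpha u}$ and is
  stable under $\iota_\alpha(SL_2)$.
\end{enumerate}
For the first two, recall that acting on the point $uB_+$ identifies the
groups $uN_-u^{-1}$, $N_+\cap uN_-u^{-1}$, $N_-\cap uN_-u^{-1}$ with
$uN_-B_+/B_+$, $X^u_\circ$, $X_u^\circ$, and that each of these groups is,
as a variety, the product of its root subgroups in any order. For the
third, $X_u^\circ\cup X_{r_\alpha u}^\circ$ is one orbit of the parabolic
subgroup $B_-\cup B_-r_\alpha B_-$, and $X_u^\circ$ is dense in it.

\begin{Lemma}\cite[lemma A.4]{KL}\label{lem:KL}
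  There is a $T$-equivariant isomorphism
  $X_w|_v\cong U_v\times X^v_{w\circ}$. The scheme $X^v_{w\circ}$ is
  reduced and irreducible, and $X_w^\circ\cap X^v_\circ$ is open and dense
  in it.
\end{Lemma}

\begin{proof}
  Let $Y$ be $X_w$ or $X_w^\circ$. As $Y$ is $U_v$-stable, its preimage
  under the map in (B1) is $U_v\times(Y\cap X^v_\circ)$. That map is
  $T$-equivariant, with $T$ acting on $U_v$ by conjugation. So
  $U_v\times X^v_{w\circ}$ is identified with the open subscheme $X_w|_v$
  of the reduced and irreducible $X_w$, and
  $U_v\times(X_w^\circ\cap X^v_\circ)$ with its intersection with the
  dense open set $X_w^\circ$.
\end{proof}

The induction in \cite{patches} shortens $v$ on the right. We shorten it on
the left, to $v'=r_\alpha v$, because the root subgroup
$\{x_\alpha(t)\}\subseteq B_+$ acts on the smaller cell $X^{v'}_\circ$
from that side.

\begin{Theorem}\label{thm:geometry}
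  Let $v = r_\alpha v' > v'$ and $w\in W$. Put $H := X^{v'}_\circ$, with
  the action $t\cdot y := x_\alpha(t)y$, and identify $X^v_\circ$ with
  $\Aff^1\times H$ by (B2). Let $X := X^v_{w\circ}$ and
  $\Lambda := X^{v'}_{w\circ}$.
  \begin{enumerate}
  \item If $r_\alpha w>w$, then $X = \Aff^1\times\Lambda$.
  \item If $r_\alpha w<w$, then $X$, $\Lambda$ and
    $\Pi := X^{v'}_{r_\alpha w\circ}$ satisfy conditions (a) and (b) of
    theorem \ref{thm:algebra}.
  \end{enumerate}
\end{Theorem}

\begin{proof}
  We have $X = \{(z,y)\in\Aff^1\times H : g_\alpha(z)y\in X_w\}$. In case
  (1) each $g_\alpha(z)$ preserves $X_w$, by (B3), so the condition is
  just $y\in X_w$.

  Now take case (2). For $z\neq0$,
  $$ \begin{pmatrix}z&-1\\1&0\end{pmatrix}
   = \begin{pmatrix}z&0\\1&z^{-1}\end{pmatrix}
     \begin{pmatrix}1&-z^{-1}\\0&1\end{pmatrix}, $$
  so $g_\alpha(z)\in B_-\,x_\alpha(-z^{-1})$. Since $B_-$ preserves $X_w$,
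  the point $(z,y)$ lies in $X$ exactly when
  $x_\alpha(-z^{-1})y\in X_w\cap H = \Lambda$. This is (a).

  By (B3), $g_\alpha(z)^{-1}X_w\subseteq X_{r_\alpha w}$, so $X$ projects
  into $\Pi$. The second isomorphism in (B2), with $u=r_\alpha w$ and
  $x = g_\alpha(z)y$, says that the projection
  $$ \{(z,y)\in\Aff^1\times G/B_+ \ :\ g_\alpha(z)y\in X_w^\circ\}
     \ \longrightarrow\ X_{r_\alpha w}^\circ $$
  is an isomorphism. Restricting to $y\in H$, we find that $X\to\Pi$ takes
  $X_w^\circ\cap X^v_\circ$ isomorphically to
  $X_{r_\alpha w}^\circ\cap X^{v'}_\circ$. These sets are open and dense
  in $X$ and $\Pi$ by lemma \ref{lem:KL}, which gives (b).
\end{proof}

Let $Q=(\alpha_1,\ldots,\alpha_k)$ be a {\dfn reduced word} for $v$, that
is, $v=r_{\alpha_1}\cdots r_{\alpha_k}$ with $k=\ell(v)$. Iterating (B2)
gives the {\dfn Bott-Samelson coordinates}
$$ \Aff^k \cong X^v_\circ, \qquad
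   (z_1,\ldots,z_k)\mapsto g_{\alpha_1}(z_1)\cdots g_{\alpha_k}(z_k)B_+. $$
For $\tau\in T$ we have
$\tau g_\alpha(z) = g_\alpha(\alpha(\tau)z)\,\dot r_\alpha^{-1}\tau\dot r_\alpha$.
So $T$ acts diagonally on $\Aff^k$, with weight
$\beta_j := r_{\alpha_1}\cdots r_{\alpha_{j-1}}\cdot\alpha_j$ on the $j$th
axis. Write $I(Q,w)\subseteq\kk[z_1,\ldots,z_k]$ for the ideal of
$X^v_{w\circ}$ in these coordinates.

\section{Combinatorics: subword complexes}

The {\dfn subword complex} $\Delta(Q,w)$ of Knutson and Miller
\cite{subword} has as its faces the sets $F\subseteq\{1,\ldots,k\}$ such
that the letters of $Q$ in positions outside $F$ contain a reduced word
for $w$ as a subword. Its {\dfn Stanley-Reisner ideal}
$J(Q,w)\subseteq\kk[z_1,\ldots,z_k]$ is spanned by the monomials whose
supports are not faces. The {\dfn Stanley-Reisner scheme}
$SR(\Delta(Q,w))\subseteq\Aff^k$ defined by this ideal is the reduced
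union of the coordinate subspaces $\Aff^F$, for $F\in\Delta(Q,w)$.

Here is their vertex decomposition at the first letter, stated for ideals.

\begin{Theorem}\cite{subword}\label{thm:subword}
  Let $k\geq1$, $\alpha := \alpha_1$ and $Q' := (\alpha_2,\ldots,\alpha_k)$.
  Number the positions in $Q'$ from $2$, so that its ideals lie in
  $\kk[z_2,\ldots,z_k]$.
  \begin{enumerate}
  \item If $r_\alpha w>w$, then
    $J(Q,w) = \bigoplus_{d\geq0} z_1^d\, J(Q',w)$.
  \item If $r_\alpha w<w$, then
    $J(Q,w) = J(Q',r_\alpha w)\ \oplus\ \bigoplus_{d\geq1} z_1^d\, J(Q',w)$.
  \end{enumerate}
\end{Theorem}

\begin{proof}
  Let $F\subseteq\{2,\ldots,k\}$. By definition, $F\cup\{1\}\in\Delta(Q,w)$
  if and only if $F\in\Delta(Q',w)$. This accounts for the summands with
  $d\geq1$.

  In case (1) no reduced word for $w$ begins with $\alpha$, so
  $F\in\Delta(Q,w)$ if and only if $F\in\Delta(Q',w)$. In case (2) the
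  reduced words for $w$ that begin with $\alpha$ are the reduced words for
  $r_\alpha w$ with $\alpha$ put in front. So $F\in\Delta(Q,w)$ if and
  only if $F\in\Delta(Q',w)\cup\Delta(Q',r_\alpha w)$. This union equals
  $\Delta(Q',r_\alpha w)$, since by the exchange condition every reduced
  word for $w$ contains one for $r_\alpha w$.
\end{proof}

\section{From geometry to combinatorics: the degeneration}

Before the main theorem, we describe the earlier routes to it.

Knutson's original proof \cite{patches} performs one geometric vertex
decomposition for each letter of $Q$. It takes from \cite{reduced} the fact
that a single Kazhdan-Lusztig variety has a reduced limit, and so depends
on the branchvarieties of \cite{AK}. At later steps the schemes being
degenerated have several components, and the limit of a union can have
nilpotents that the union of the limits lacks. These are excluded by
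comparing Hilbert series, using a recursion for Schubert classes in
equivariant $K$-theory.

A Gr\"obner form of the theorem was anticipated at the end of
\cite{patches}, and is due to Knutson as well \cite{frobenius}. He shows
that in Bott-Samelson coordinates the equation of the complement of the
big cell has initial term $z_1\cdots z_k$. In characteristic $p$ this
equation gives a Frobenius splitting compatible with the Kazhdan-Lusztig
varieties. Compatible splitting passes to initial ideals and forces them
to be squarefree, and the result is then transferred to characteristic
$0$.

For particular groups there are explicit Gr\"obner bases made of minors.
These were found in type $A$ by Woo and Yong \cite{WY}, with another proof
by Neye \cite{Neye}, and for certain type $C$ patches by Escobar, Fink,
Rajchgot and Woo \cite{EFRW}. The affine type $A$ bases of Elek and Huang
\cite{EH} take Knutson's degeneration as an input.

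The statement below is therefore known, and our contribution is its proof.
Because the induction computes an initial ideal, it never has to
degenerate a reducible scheme.

\begin{Theorem}\label{thm:main}
  Let $v,w\in W$ and let $Q$ be a reduced word for $v$. Then
  $X^v_{w\circ}$ is normal, and in the lexicographic order with
  $z_1>\cdots>z_k$,
  $$ \init I(Q,w) = J(Q,w). $$
  Consequently there is a flat $T$-equivariant degeneration of
  $X^v_{w\circ}$ whose special fiber is, as a scheme, $SR(\Delta(Q,w))$.
\end{Theorem}

For $\kk=\mathbb C$ and $w\leq v$ this is \cite[theorem 4]{patches}, with
the sequence of degenerations there shortened to a single one.

\begin{proof}
  We prove the first two assertions by induction on $k$, for all $w$ at
  once. Let $k=0$. If $w=1$, the variety is a point and both ideals are
  $0$. If $w\neq1$, the variety is empty and both ideals are $\kk$.

  Let $k\geq1$, and take $\alpha,Q'$ as in theorem \ref{thm:subword}. We
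  apply theorem \ref{thm:geometry}, in which $z=z_1$ and the coordinates
  on $H$ are the Bott-Samelson coordinates $z_2,\ldots,z_k$ for $Q'$. The
  varieties appearing there are irreducible by lemma \ref{lem:KL}, and
  $\Lambda,\Pi$ are normal by induction. Write $I := I(Q,w)$.
  \begin{enumerate}
  \item If $r_\alpha w>w$, then $X^v_{w\circ} = \Aff^1\times\Lambda$. So
    it is normal, and $L_d(I) = I(Q',w)$ for all $d\geq0$.
  \item If $r_\alpha w<w$, then theorem \ref{thm:algebra} applies. So
    $X^v_{w\circ}$ is normal, $L_0(I) = I(Q',r_\alpha w)$, and
    $L_d(I) = I(Q',w)$ for all $d\geq1$.
  \end{enumerate}
  If $f_d\neq0$, the lexicographic initial term of $z_1^df_d+\cdots+f_0$
  is $z_1^d\init f_d$. Therefore
  $$ \init I = \bigoplus_{d\geq0} z_1^d\, \init L_d(I). $$
  By induction and theorem \ref{thm:subword}, the right side is $J(Q,w)$
  in both cases.

  The last assertion is the usual Gr\"obner degeneration
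  \cite[proposition 1.11]{Sturmfels}, \cite[theorem 15.17]{Eisenbud}: for
  any closed subvariety $Y\subseteq\Aff^k$ and any monomial order, there
  is a one-parameter group $\lambda$ of diagonal matrices such that
  $$ \overline{\{(s,\lambda(s)y) : s\neq0,\ y\in Y\}}
     \ \subseteq\ \Aff^1\times\Aff^k $$
  is flat over $\Aff^1$, with fiber $\lambda(s)Y$ over $s\neq0$, and with
  fiber over $0$ defined by $\init I_Y$. Take $Y=X^v_{w\circ}$. Since $T$
  preserves $Y$ and acts diagonally, it commutes with $\lambda$ and
  preserves the family.
\end{proof}

\begin{Example}
  Let $G=SL_3$, with simple roots $\alpha,\gamma$ in the usual order, and
  take $Q=(\alpha,\gamma,\alpha)$, $w=r_\alpha$. Then $X_w$ is defined by
  the vanishing of the top left matrix entry. The first column of
  $g_\gamma(z_2)g_\alpha(z_3)$ is $(z_3,z_2,1)$. So $\Lambda=\{z_3=0\}$,
  $\Pi=H$, and $t\cdot(z_2,z_3) = (z_2,\,z_3+tz_2)$. Starting from
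  $z_3\in I_\Lambda$, the proof of theorem \ref{thm:algebra} finds
  $\phi(z_1z_3)=\phi(z_2)$, and hence the equation $z_1z_3-z_2$. Its
  initial term corresponds to $\{1,3\}$, the only minimal nonface of
  $\Delta(Q,w)$.
\end{Example}

Multiplying the family by $U_v$ degenerates the Schubert patch $X_w|_v$,
by lemma \ref{lem:KL}. As the patches cover $X_w$, the normality of
Schubert varieties is a consequence of the proof. So is the $K$-theoretic
formula that \cite{patches} establishes before its main theorem. Let
$S_w|_v\in K_T(pt)$ be the restriction of the class of $\mathcal O_{X_w}$
to the fixed point $vB_+$.

\begin{Corollary}
  For any reduced word $Q$ for $v$,
  $$ S_w|_v = \sum_{F\in\Delta(Q,w)}\ \prod_{j\in F} e^{-\beta_j}
     \prod_{j\notin F}\left(1-e^{-\beta_j}\right). $$
\end{Corollary}

\begin{proof}
  By (B1) and lemma \ref{lem:KL}, $S_w|_v$ is the class of $X^v_{w\circ}$
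  in $K_T(X^v_\circ)\cong K_T(pt)$. This class is the character of
  $\kk[X^v_{w\circ}]$ multiplied by $\prod_j(1-e^{-\beta_j})$. The function
  $z_j$ has weight $-\beta_j$, and by theorem \ref{thm:main} the monomials
  supported on faces form a basis of $\kk[X^v_{w\circ}]$.
\end{proof}

The passage from this sum to the formulae of Graham/Willems and
Andersen-Jantzen-Soergel/Billey is combinatorial, and is explained in
\cite{patches}.

\section*{Acknowledgements}

Several ideas above are borrowed. The plan of carrying normality through
an induction on geometric vertex decompositions is Knutson's
\cite{reduced}, as is the use of Bott-Samelson coordinates for this
problem \cite{frobenius}. Studying the normalization of $X_w$ through a
family of its translates, mapping birationally onto a larger normal
Schubert variety, is Seshadri's method \cite{Seshadri}. It was developed
by Brion \cite{BrionMF}, \cite[theorem 2.1.1]{BrionLectures}, and a recent
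version is \cite[remark 3.4]{Larson}. The normality step of theorem
\ref{thm:algebra} is an affine counterpart of that method, in which
subtracting leading terms replaces the vanishing of a first direct image.
The substitution $\phi$ has the same shape as Cauchon's
deleting-derivations map \cite{Cauchon}. The isomorphism of open sets in
the proof of theorem \ref{thm:geometry} is familiar from the recursion for
$R$-polynomials \cite{KL,Deodhar}.

\end{document}
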